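# Energy Extraction from Stringy Black Holes with Dilaton and Axion Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and slow-rotation expansions indicate that the Blandford–Znajek (BZ) jet power keeps its general-relativistic form on the Kerr–Sen black holes of string theory. These calculations omit the coupling of the electromagnetic field to the dilaton and the axion. We include both couplings for a force-free split monopole. The axion drops out, while the dilaton multiplies the BZ power by $4Z_{\rm H}^2/(1+Z_{\rm H})^2$, where $Z_{\rm H}$ is the gauge kinetic function on the horizon. We prove this law for every regular magnetosphere whose radial field stays within a fixed factor of its angular average. The relative error is $O((a/M)^\gamma)$ for any $\gamma<1$. For magnetic and dyonic holes the estimate is uniform up to extremality, so near maximal dilaton charge it covers every allowed spin. In that limit we also solve the nonlinear near-horizon equation exactly and prove that the solution is unique. Slowly spinning electric holes are up to four times more powerful than the BZ formula predicts. The jets of magnetic holes near maximal charge are suppressed by the factor $(r_{\rm H}/M)^2$, even when the horizon rotates as fast as that of an extremal Kerr hole.

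## I. Introduction

Horizon-scale images [1] allow the Kerr solution to be compared with the black holes (BHs) of other theories of gravity. Relativistic jets offer a second comparison, because their power is set near the horizon. For a split-monopole field with flux $\Phi$ through each hemisphere, the BZ mechanism [2] gives

$$
P_{\rm BZ}=\frac{\Phi^2\Omega_{\rm H}^2}{24\pi^2}, \tag{1}
$$

where $\Omega_{\rm H}$ is the horizon angular velocity. We use Gaussian units with $G=c=1$. In Kerr, corrections to Eq. (1) are known from simulations [3] and from matched asymptotic expansions [4,5].

Chatterjee, Kocherlakota, Younsi and Narayan [6] simulated accretion onto the Kerr–Sen BHs of heterotic string theory [7]. They found that the BZ formula describes the jets even near extremality. Later analytic work supports this universality. Feng, Cai, Yang and Zhang [8] solved the Kerr–Sen magnetosphere perturbatively and recovered Eq. (1), with field lines rotating at $\Omega_{\rm H}/2$. Camilloni and Rezzolla [9] computed the power through order $\Omega_{\rm H}^6$ for a parametrized family of metrics and found that the leading coefficient is always that of Eq. (1). Wang [10] found the same leading coefficient for a self-gravitating magnetosphere in Einstein–Maxwell theory.

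Two gaps remain. First, all these calculations use a minimally coupled Maxwell field. Reference [6] explicitly assumes that the dilaton and axion do not act on the flow, although every heterotic gauge field couples to both. Second, the analytic power formulas are expansions in $M\Omega_{\rm H}$, which is not small near extremality.

We address both gaps for the force-free split monopole. Our main result is

$$
P\simeq\frac{4Z_{\rm H}^2}{(1+Z_{\rm H})^2}\,P_{\rm BZ}, \tag{2}
$$

with an error bound that, for magnetic and dyonic holes, does not require $M\Omega_{\rm H}$ to be small. Minimal coupling is the special case $Z_{\rm H}=1$.

The form of Eq. (2) can be anticipated from two known ideas. The BZ process matches the impedance of the horizon to that of the outflow [11], and a dilaton rescales the horizon conductivity [12]. A related rescaling of the horizon energy flux occurs in nonlinear electrodynamics [13]. Such reasoning cannot determine the power of a rapidly rotating hole, since that requires the distribution of flux over the horizon. We determine this distribution from the nonlinear field equation.

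Section II sets up the magnetosphere. Section III states the main theorem and its consequences. Section IV gives the exact near-horizon solution, and Section V summarizes. Appendix A derives the field equations, and Appendix B proves the theorem.

## II. Background & Methodology

We use the Einstein–Maxwell-dilaton-axion (EMda) theory with two of the Abelian gauge fields of the heterotic string. The BH is charged under one of them, which is hidden from the plasma. The other, $F$, is ordinary electromagnetism and is treated as a test field. Its Lagrangian is

$$
-\frac1{16\pi}\left(ZF_{\mu\nu}F^{\mu\nu}+\chi F_{\mu\nu}\tilde F^{\mu\nu}\right),\qquad Z=e^{-2\phi},
$$

where $\phi$ is the dilaton, $\chi$ is the axion, and $Z\to1$ at infinity.

Set $x=\cos\vartheta$ and $s=\sin^2\vartheta$. The Kerr–Sen metric with mass $M$, spin $a>0$ and dilaton charge $D\ge0$ is

$$
ds^2=-\frac{\Delta}{\Sigma}(dt-as\,d\varphi)^2+\frac{s}{\Sigma}\big[(\Delta+2Mr)d\varphi-a\,dt\big]^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\vartheta^2\Big),
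$$

$$
\Delta=r^2-2(M-D)r+a^2,\qquad \Sigma=r^2+2Dr+a^2x^2 .
$$

It describes a BH for $a\le M-D$. The horizon has

$$
r_{\rm H}=M-D+\sqrt{(M-D)^2-a^2},\qquad \Omega_{\rm H}=\frac{a}{2Mr_{\rm H}} .
$$

Every extremal hole has $M\Omega_{\rm H}=1/2$, however small $a/M$ is.

The metric is the same for electric, magnetic and dyonic holes, but the dilaton is not. Let $\alpha$ be the duality angle, with $\alpha=0$ electric and $\alpha=\pi/2$ magnetic. Then (Appendix A)

$$
Z=\frac{\Sigma}{\sigma},\qquad \sigma=\sigma_0(r)+2nax+a^2x^2, \tag{3}
$$

$$
\sigma_0=r^2+4D(r+D)\sin^2\alpha,\qquad n=D\sin2\alpha .
$$

The minimal coupling used in Refs. [6,8] also has the form (3), with $\sigma_0=r^2+2Dr$ and $n=0$. We treat it alongside the stringy couplings.

*Force-free equations.* A stationary, axisymmetric force-free field is described by a flux function $\Psi(r,x)$, a field-line angular velocity $\Omega(\Psi)$ and a current $I(\Psi)$. Define

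$$
u=1-a\Omega s,\qquad W=a-\Omega(\Delta+2Mr),\qquad N=\Delta u^2-sW^2 .
$$

Appendix A shows that the axion drops out. The remaining force balance, the stream equation, is the Euler–Lagrange equation of

$$
L=\frac{N}{\sigma}\Big(\frac{\Psi_r^2}{s}+\frac{\Psi_x^2}{\Delta}\Big)-\frac{\sigma I^2}{\Delta s} \tag{4}
$$

with measure $dr\,dx$. It degenerates on the light surfaces $N=0$.

We work in the northern hemisphere, with $\Psi=0$ on the axis and $\Psi=1$ on the equatorial current sheet. This normalizes the flux to $\Phi=2\pi$. The southern hemisphere follows from $n\to-n$. We write

$$
\beta=-\Psi_x,\qquad \psi=\Psi-(1-x),\qquad S=\Psi(2-\Psi).
$$

Thus $\beta=1-\psi_x$ is the flux per unit solid angle divided by its angular average. A uniform monopole has $\beta=1$ and $S=s$.

Regularity on the future horizon and outgoing flow at infinity give the Znajek conditions [14,15],

$$
\sigma I=Ws\beta\quad(r\to r_{\rm H}),\qquad I=\Omega s\beta\quad(r\to\infty). \tag{5}
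$$

Each hemisphere emits the power $\frac12\int_0^1\Omega I\,d\Psi$, and $P$ denotes the sum.

*Regular magnetospheres.* Let $y=\Delta/\sigma_0^2$, which vanishes at the horizon and at infinity. We call a split-monopole solution *regular* if it satisfies the following conditions.

1. $\Psi$ is $C^2$ for $r>r_{\rm H}$ and $0<x<1$, including at the light surfaces. Both $\beta$ and $\Psi_r/s$ extend continuously to $x=0,1$. The functions $\Omega$ and $I$ are continuous on $[0,1]$ and $C^1$ inside.
2. $\Psi$ and $\beta$ converge, locally uniformly in $x$, at the horizon and at infinity. The limits obey Eq. (5).
3. For every $\gamma<1$,
$$
\int_0^1\Big[\Big(\frac{\Delta\Psi_r}{\sigma_0}\Big)^2+\Big(I\mp\frac{Ws\beta}{\sigma}\Big)^2\Big]\frac{dx}{s}=o(y^\gamma), \tag{6}
$$
with the upper sign at the horizon and the lower sign at infinity.

A field that is smooth in $r-r_{\rm H}$ and in $1/r$ makes the left side of Eq. (6) $O(y)$, also at an extremal horizon.

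## III. Energy Extraction with the Couplings Included: The Dilaton-Axion Black Hole

Define

$$
Z_{\rm H}=\frac{2Mr_{\rm H}}{\sigma_0(r_{\rm H})},\qquad
\Omega_0=\frac{Z_{\rm H}}{1+Z_{\rm H}}\,\Omega_{\rm H}=\frac{a}{\sigma_0(r_{\rm H})+2Mr_{\rm H}} . \tag{7}
$$

In the regime considered below, $Z_{\rm H}$ is the horizon value of $Z$ up to a relative error $O(a/M)$.

**Theorem.** *Fix $\sigma_*>0$, $\Lambda\ge1$ and $\frac12<\gamma<1$. There are positive constants $a_0$ and $C$, depending only on these three numbers, with the following property. Consider a Kerr–Sen BH with*

$$
0<a\le M-D,\qquad a\le a_0M,\qquad \sigma_0(r_{\rm H})\ge\sigma_*M^2 .
$$

*Every regular split monopole on it with $\Lambda^{-1}\le\beta\le\Lambda$ satisfies*

$$
\left|\frac{P}{P_0}-1\right|\le C\Big(\frac aM\Big)^\gamma,\qquad
P_0=\frac{\Phi^2\Omega_0^2}{6\pi^2}=\frac{4Z_{\rm H}^2}{(1+Z_{\rm H})^2}P_{\rm BZ}, \tag{8}
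$$

*and*

$$
\int_0^1S^2\Big(\frac{\Omega}{\Omega_0}-1\Big)^2d\Psi\le C\Big(\frac aM\Big)^{2\gamma}. \tag{9}
$$

The proof is in Appendix B. It assumes no expansion in the spin, and the contrast $\Lambda$ need not be close to one. The equation itself forces the flux to become nearly uniform.

The theorem covers two regimes.

*Slow rotation at any charge.* Since $\sigma_0(r_{\rm H})\ge(M-D)^2$, the theorem applies as $a\to0$ at any fixed $D<M$. In this limit $r_{\rm H}\to2(M-D)$, which gives the following values.

| Coupling | $Z_{\rm H}$ | $\Omega_0/\Omega_{\rm H}$ | $P/P_{\rm BZ}$ |
|---|---|---|---|
| Minimal [6,8] | $1$ | $1/2$ | $1$ |
| Electric | $M/(M-D)$ | $M/(2M-D)$ | $4M^2/(2M-D)^2$ |
| Magnetic | $(M-D)/M$ | $(M-D)/(2M-D)$ | $4(M-D)^2/(2M-D)^2$ |

The universality of the leading coefficient is therefore a property of minimal coupling. At $D=M/2$, the electric hole emits $16/9$ of the BZ power and the magnetic hole emits $4/9$ of it. These two holes have identical metrics, and hence identical shadows, but their powers at equal flux differ by a factor of four.

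The ratio $\Omega_0/\Omega_{\rm H}$ is also the fraction of the spin-down work that leaves in the jet. As $D\to M$, it tends to one for the electric hole, whose horizon becomes a good conductor. It tends to zero for the magnetic hole, whose horizon becomes an insulator.

*Every spin at large charge.* For a magnetic or dyonic hole,

$$
\sigma_0(r_{\rm H})\ge(r_{\rm H}+2D)^2\sin^2\alpha\ge M^2\sin^2\alpha .
$$

We may therefore take $\sigma_*=\sin^2\alpha$, independently of $D$ and $a$. Once $M-D\le a_0M$, the theorem holds on the entire interval $0<a\le M-D$, including its extremal endpoint. As $D\to M$,

$$
P\simeq\frac{\Phi^2a^2}{96\pi^2M^4\sin^4\alpha},\qquad
\frac{P}{P_{\rm BZ}}\simeq\frac{r_{\rm H}^2}{M^2\sin^4\alpha}, \tag{10}
$$

with a relative error that vanishes uniformly in the spin. The power is now proportional to $a^2$ rather than $\Omega_{\rm H}^2$. Along the extremal family it tends to zero, while $P_{\rm BZ}$ stays constant.

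Two of the near-extremal models of Ref. [6] illustrate the size of the effect. They have $(D,a)=(0.75,0.24)M$ and $(0.875,0.12)M$. Both have $M\Omega_{\rm H}=0.375$, the value for a Kerr hole with $a=0.96M$. For magnetic charge, Eq. (8) gives $P_0/P_{\rm BZ}\approx0.10$ and $0.026$, respectively. These are leading-order values, since we have not evaluated $C$ or $a_0$.

These comparisons hold $\Phi$ fixed. One could instead fix the magnetic pressure on the horizon, which is proportional to $Z_{\rm H}\Phi^2$. The ratio to the minimally coupled power is then $4Z_{\rm H}/(1+Z_{\rm H})^2\le1$. The magnetic suppression survives this change, whereas the electric enhancement does not.

## IV. Energy Extraction at Arbitrary Spin: The Near-Extremal Throat

We now construct the magnetosphere behind Eq. (10) at leading order. Fix $\sin\alpha\ne0$ and let $\epsilon=1-D/M\to0$, with $a/(\epsilon M)\in(0,1]$ fixed.

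The region $r=O(\epsilon M)$ becomes a throat with the rotating linear-dilaton metric [16]. It contains the horizon and the whole ergoregion, and rotation is not a perturbation there. For $\Omega=O(a/M^2)$, which the matching below confirms,

$$
N\to\Delta-a^2s,\qquad \sigma\to\sigma_{\rm T}=4M^2\sin^2\alpha .
$$

The simplification is that $\sigma$ becomes constant, because the heterotic coupling $Z$ varies along the throat in proportion to $\Sigma$. Under minimal coupling, $\sigma\simeq2Mr$ is not constant.

With $J=\sigma_{\rm T}I$, the stream equation becomes

$$
\frac1s\,\partial_r\big[(\Delta-a^2s)\Psi_r\big]+\frac1\Delta\,\partial_x\big[(\Delta-a^2s)\Psi_x\big]+\frac{JJ'}{\Delta s}=0 . \tag{11}
$$

Its light surface is the ergosurface, and the horizon condition is $J=as\beta$.

**Proposition.** *For every $0<a\le M-D$, Eq. (11) has the exact solution*

$$
\Psi=1-x,\qquad J=a\Psi(2-\Psi). \tag{12}
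$$

*It is the only solution with $J\in C^1$ and $J(0)=0$ that has the smoothness and angular boundary values of Section II and satisfies*

$$
\lim_{r\to r_{\rm H}}\int_0^1\big[(\Delta\Psi_r)^2+(J-as\beta)^2\big]\frac{dx}{s}=0,\qquad
\lim_{r\to\infty}r^2\int_0^1\psi_x^2\,dx=0 .
$$

No bound on $\beta$ is needed here. The last condition matches the throat to a uniform monopole outside it.

*Proof.* For Eq. (12), the three terms of Eq. (11) are $0$, $-2a^2x/\Delta$ and $2a^2x/\Delta$. Also $J=as\beta$ everywhere, so both limiting conditions hold.

For uniqueness, add $2\psi_x-1+2aJ\beta/\Delta$ to the Lagrangian of Eq. (11). This is a total $x$ derivative, so it leaves the equation unchanged. The Lagrangian becomes

$$
\frac{\Delta-a^2s}{s}\Psi_r^2+\psi_x^2-\frac{(J-as\beta)^2}{\Delta s}.
$$

Let $h$ be $\Delta$ times the corresponding radial Hamiltonian:

$$
h(r)=\int_0^1\Big[\frac{\Delta(\Delta-a^2s)}{s}\Psi_r^2-\Delta\psi_x^2+\frac{(J-as\beta)^2}{s}\Big]dx .
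$$

Because $\Psi_r=0$ at $x=0,1$, the derivative of the Hamiltonian is minus the integrated explicit $r$ derivative of the Lagrangian. This gives

$$
h'(r)=-\Delta'\int_0^1\big(a^2\Psi_r^2+\psi_x^2\big)\,dx\le0 .
$$

The horizon condition gives $\limsup_{r\to r_{\rm H}}h\le0$. For $\Delta\ge a^2$ we have $h\ge-\Delta\int\psi_x^2dx$, so $\liminf_{r\to\infty}h\ge0$. Since $h$ is nonincreasing, $h\equiv0$. Then $h'=0$ gives $\psi=0$, and $h=0$ gives $J=as$. ∎

In ingoing coordinates, with $d\tilde\varphi=d\varphi+a\,dr/\Delta$, the solution is $F=\sin\vartheta\,d\vartheta\wedge d\tilde\varphi$. It is smooth across the light surface and the future horizon, even at extremality.

Two further zones connect the throat to infinity. For $r\sim M$, rotation is a correction of order $a^2/M^2$, and $\Psi=1-x$ solves the leading equation. For $r\sim M^2/a$, spacetime is flat and $Z=1$ at leading order. There Michel's monopole [17], $\Psi=1-x$ with $I=\Omega S$, is exact and crosses the outer light surface.

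Both $I$ and $\Omega$ are constant along field lines, so matching to Eq. (12) gives

$$
\Omega=\frac{a}{4M^2\sin^2\alpha},
$$

which reproduces Eq. (10). The throat acts as a current source, and the outer flow adjusts its rotation to carry that current.

## V. Summary

We have obtained the BZ power of electric, magnetic and dyonic Kerr–Sen BHs with the dilaton and axion couplings included. The dilaton changes the leading coefficient, which earlier work found to be universal under minimal coupling. For magnetic and dyonic holes near maximal charge, the result holds at every spin, with a proved error estimate and an exact, unique throat solution. In this regime the coupled theory predicts far weaker jets than the BZ formula.

The theorem is an estimate on solutions. We have constructed these solutions at leading order by matched asymptotics, but have not proved that they exist at finite $a/M$. The theorem does not reach near-extremal spin for purely electric holes or for minimal coupling.

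We have also neglected plasma inertia and the backreaction of the magnetosphere, and have not determined the flux that an accretion flow can supply. The classical treatment requires the local fine-structure constant, which scales as $1/Z$, to remain small. This limits how closely a physical magnetic hole can approach $D=M$. Repeating the simulations of Ref. [6] with the weight $Z$ in the electromagnetic stress tensor would test Eq. (8) and determine the saturated flux.

## Appendix A: The EMda Background and the Stream Equation

The EMda Lagrangian with two gauge fields is

$$
16\pi\mathcal L=R-2(\partial\phi)^2-\tfrac12e^{4\phi}(\partial\chi)^2-\sum_{A=1}^2\big(e^{-2\phi}F_A^2+\chi F_A\tilde F_A\big).
$$

It is even in $F_2\equiv F$. This field therefore decouples at linear order from perturbations of any background with $F_2=0$.

For the electric Kerr–Sen solution [7], the complex scalar is

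$$
T=\chi+iZ=i\,\frac{r+2D+iax}{r+iax}.
$$

A duality rotation [18] preserves the metric and sends

$$
T\to\frac{T\cos\alpha-\sin\alpha}{T\sin\alpha+\cos\alpha}.
$$

It divides $Z$ by $|T\sin\alpha+\cos\alpha|^2$. The result is $Z=\Sigma/\sigma$ with

$$
\sigma=(r+2D\sin^2\alpha)^2+(ax+D\sin2\alpha)^2 ,
$$

which is Eq. (3). This is the dyonic Kerr–Sen family; see, e.g., Ref. [19].

The Maxwell equation is $\nabla_\nu(ZF^{\mu\nu}+\chi\tilde F^{\mu\nu})=4\pi j^\mu$. The force-free condition $F_{\mu\nu}j^\nu=0$, with $j\ne0$, makes $F$ degenerate, so $F_{\lambda\mu}\tilde F^{\mu\nu}=0$. The axion current $\tilde F^{\mu\nu}\partial_\nu\chi$ therefore exerts no force, consistent with the role of an axion as a Lagrange multiplier in force-free theory [20]. What remains is

$$
dF=0,\qquad F_{\lambda\mu}\nabla_\nu(ZF^{\mu\nu})=0 .
$$

These equations follow from varying $\int\sqrt{-g}\,ZF^2$ with respect to the Euler potentials of $F$, just as for $Z=1$ [15]. Write

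$$
F=d\Psi\wedge\big(d\varphi-\Omega(\Psi)\,dt+d\xi\big),\qquad \xi=\xi(r,\vartheta).
$$

Using $\sqrt{-g}=\Sigma\sin\vartheta$ and $|d\varphi-\Omega\,dt|^2=N/(\Sigma\Delta s)$, we find

$$
\tfrac12\sqrt{-g}\,ZF^2=\frac{N}{\sigma\sin\vartheta}\Big(\Psi_r^2+\frac{\Psi_\vartheta^2}{\Delta}\Big)+\frac{\Delta\sin\vartheta}{\sigma}F_{r\vartheta}^2 .
$$

Varying $\xi$ shows that $I=-\Delta\sin\vartheta\,F_{r\vartheta}/\sigma$ is a function of $\Psi$. Under variation of $\Psi$, the last term then contributes the same as $-\sigma I(\Psi)^2/(\Delta\sin\vartheta)$. Changing from $\vartheta$ to $x$ gives Eq. (4).

In ingoing and outgoing coordinates, the $dr\wedge d\vartheta$ component of $F$ is

$$
-\frac{\sigma I\mp Ws\beta}{\Delta\sin\vartheta},
$$

respectively. It must be finite at the horizon in the first case and vanish at infinity in the second. This gives Eq. (5).

The electromagnetic stress tensor is $Z$ times the Maxwell one. Since $Z$ is stationary and axisymmetric, the field exchanges no energy or angular momentum with the dilaton. In each hemisphere, their fluxes are $\frac12\Omega I\,d\Psi$ and $\frac12I\,d\Psi$.

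## Appendix B: Proof of the Theorem

The proof combines a radial multiplier of Pohozaev–Morawetz type [21], a completion of squares in the manner of Bogomol'nyi [22], and an angular multiplier. Neither multiplier introduces derivatives of the unknown functions $\Omega$ and $I$.

Set $M=1$. We write $f\lesssim g$ if $f\le Cg$ with $C=C(\sigma_*,\Lambda,\gamma)$, and $f\asymp g$ if both inequalities hold. We take $a$ sufficiently small in terms of the same parameters. The norm $\|\cdot\|$ is that of $L^2(0,1)$ in $x$. Since $\psi$ vanishes at $x=0,1$, Hardy's inequality gives $\|\psi/s\|\le2\|\psi_x\|$.

### 1. Preliminary bounds

For $r\ge r_{\rm H}$ we have $\sigma_0\asymp1+r^2$ and $|\sigma_0'|\lesssim1+r$. The bounds on $\beta$ give $\Psi\asymp s\asymp s\beta$ and $|\psi_x|\lesssim1$.

Let $b_{\rm H}$ and $b_\infty$ be the values of $s\beta$ at the two ends of a field line. Both are comparable to $\Psi$. Equation (5) gives

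$$
\Omega=\frac{a\,b_{\rm H}}{2r_{\rm H}b_{\rm H}+\sigma b_\infty},\qquad I=\Omega b_\infty ,
$$

with $\sigma$ evaluated at the horizon footpoint. Hence

$$
0<\Omega\lesssim a,\qquad 0<I\lesssim as . \tag{B1}
$$

Introduce

$$
d\tau=\frac{\sigma_0\,dr}{\Delta},\qquad z=\frac{W}{\sigma_0},\qquad \zeta=\frac{\sigma}{\sigma_0},\qquad k=\frac1\zeta\Big(\frac{u^2}{s}-\frac{z^2}{y}\Big).
$$

The coordinate $\tau$ runs over the real line. With measure $d\tau\,dx$, the Lagrangian (4) is

$$
\hat L=k\Psi_\tau^2+\frac{yu^2}{\zeta}\beta^2-\frac{z^2s\beta^2}{\zeta}-\frac{\zeta I^2}{s}. \tag{B2}
$$

A dot denotes the explicit $\tau$ derivative, at fixed $x$, $\Psi$ and derivatives of $\Psi$. The symbol $\hat\partial_x$ denotes the corresponding explicit $x$ derivative. We have

$$
|z|+|\zeta-1|+|\hat\partial_x\zeta|\lesssim a,\qquad
|u-1|+|\hat\partial_xu|\lesssim a^2,\qquad
|\dot z|+|\dot\zeta|\lesssim ay . \tag{B3}
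$$

For the last bound, use $\partial_\tau=\sigma_0y\,\partial_r$. Both $\Delta+2r$ and $\sigma_0$ are quadratics, so the numerator of the derivative of their ratio has degree at most two. Also $y\lesssim1$ and $\int y\,d\tau=\int dr/\sigma_0\lesssim1$.

Set $\nu=\dot y/y$. Then

$$
\frac{\nu}{\sqrt y}=\frac{\Delta'}{\sqrt\Delta}-\frac{2\sqrt\Delta\,\sigma_0'}{\sigma_0}.
$$

We have $\Delta'\ge2\sqrt\Delta$ for every BH, extremal or not. As $r\to\infty$, the right side tends uniformly to $-2$. We can therefore fix a small $\delta$ and a large $R$, depending only on $\sigma_*$, such that

$$
\nu\ge\sqrt y\quad(\sqrt\Delta\le2\delta),\qquad \nu\le-\sqrt y\quad(r\ge R). \tag{B4}
$$

Call $\{\sqrt\Delta\le\delta\}$ and $\{r\ge2R\}$ the *ends*, and their complement the *core*. On the core, $y\asymp1$. The core and its two *collars*, $\{\delta\le\sqrt\Delta\le2\delta\}$ and $\{R\le r\le2R\}$, all have $\tau$-length $\asymp1$.

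### 2. The radial estimate

Use the upper sign on the inner end and collar, and the lower sign on the outer ones. Add to Eq. (B2) the expression

$$
-y/\zeta+2y\psi_x\pm2zI\beta .
$$

The first term is independent of $\Psi$, and the others are total $x$ derivatives. The field equation is unchanged, and the Lagrangian becomes

$$
k\Psi_\tau^2+y(\psi_x^2+\mathcal R)-\mathcal B,
$$

where

$$
\mathcal B=\frac{(\zeta I\mp zs\beta)^2}{\zeta s},\qquad
\mathcal R=\frac{u^2-1}{\zeta}\beta^2+\Big(\frac1\zeta-1\Big)(\psi_x^2-2\psi_x).
$$

By Eqs. (B1) and (B3),

$$
|\mathcal R|\lesssim a^2+a|\psi_x|,\qquad
|\dot{\mathcal R}|\lesssim y(a^2+a|\psi_x|),\qquad
|\dot{\mathcal B}|\lesssim ay\big(\sqrt{\mathcal B}+\mathcal B\big). \tag{B5}
$$

The radial Hamiltonian is

$$
H=\int_0^1\big[k\Psi_\tau^2-y(\psi_x^2+\mathcal R)+\mathcal B\big]dx .
$$

Since $\Psi_\tau=0$ at $x=0,1$, its derivative is minus the integral of the dotted Lagrangian. Therefore

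$$
\frac{d}{d\tau}\big(y^{-\gamma}H\big)=y^{-\gamma}\int_0^1(-\nu\,\mathcal G+\mathcal E)\,dx, \tag{B6}
$$

with

$$
\mathcal G=\frac1\zeta\Big[\frac{\gamma u^2}{s}+(1-\gamma)\frac{z^2}{y}\Big]\Psi_\tau^2+(1-\gamma)y\psi_x^2+\gamma\mathcal B,
$$

$$
\mathcal E=\Big(\frac{2z\dot z}{\zeta y}+\frac{k\dot\zeta}{\zeta}\Big)\Psi_\tau^2-(1-\gamma)\nu y\mathcal R-y\dot{\mathcal R}+\dot{\mathcal B}.
$$

Every term of $\mathcal G$ is nonnegative, although $k$ changes sign at the light surfaces.

On the ends and collars, Eq. (B4) gives $y\le\sqrt y\,|\nu|$. In particular,

$$
\frac{|z\dot z|}{y}\lesssim a|z|\le a|\nu|\frac{|z|}{\sqrt y}\le a|\nu|\Big(1+\frac{z^2}{y}\Big).
$$

Together with Eqs. (B3) and (B5), this yields

$$
|\mathcal E|\lesssim|\nu|\Big[a\Big(\frac1s+\frac{z^2}{y}\Big)\Psi_\tau^2+y(a^2+a|\psi_x|)+a\sqrt{y\mathcal B}+a\mathcal B\Big].
$$

For small $a$, Young's inequality then gives

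$$
|\mathcal E|\le|\nu|\big(\tfrac12\mathcal G+Ca^2y\big). \tag{B7}
$$

Define

$$
\mathcal D=\int_0^1\Big(\frac{\Psi_\tau^2}{s}+y\psi_x^2+\mathcal B\Big)dx,\qquad
\mathcal M=\int_{\rm ends}|\nu|\,y^{-\gamma}\mathcal D\,d\tau,\qquad
E=\int_{\rm core}\|\psi_x\|^2d\tau .
$$

Integrate Eq. (B6) from the horizon to a point of the inner collar, and from a point of the outer collar to infinity. In both cases $\int|\nu|y^{-\gamma}\mathcal D\,d\tau$ is bounded by a constant times the sum of three contributions:

- The upper limit of $y^{-\gamma}H$ at the horizon or at infinity. This is nonpositive by Eq. (6), because $H\le C\int(\Psi_\tau^2/s+\mathcal B)\,dx+Cy$.
- The value of $-y^{-\gamma}H$ in the collar. There $k\ge0$, so this is at most $C(\|\psi_x\|^2+a^2)$.
- The remainder in Eq. (B7), which is at most $Ca^2\int y^{-\gamma}dy\lesssim a^2$.

Averaging over the collar points shows that $\mathcal M$ is finite and that

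$$
\mathcal M\lesssim a^2+E . \tag{B8}
$$

### 3. The angular estimate

Let $w(\tau)\in[0,1]$ be a smooth function of $y/(\lambda a^2)$ that vanishes for $y\le\lambda a^2$ and equals one for $y\ge2\lambda a^2$. The large constant $\lambda$ is fixed below. For small $a$, $w$ has compact support and equals one on the core. Its transition layers lie in the ends, and $|\dot w|\lesssim|\nu|$.

Put $Q=\zeta I^2/s-z^2s\beta^2/\zeta$. The field equation of Eq. (B2) implies the momentum identity

$$
\partial_\tau(-2k\beta\Psi_\tau)+\partial_x\Big(-k\Psi_\tau^2+\frac{yu^2}{\zeta}\beta^2+Q\Big)=-\hat\partial_x\hat L,
$$

where

$$
\hat\partial_x\hat L=(\hat\partial_xk)\Psi_\tau^2+y\beta^2\,\hat\partial_x\frac{u^2}{\zeta}+Q\,\hat\partial_x\ln\frac s\zeta .
$$

Multiply by $w\psi$ and integrate by parts. There are no boundary terms, and $\psi_x=1-\beta$ gives

$$
\begin{aligned}
&\iint w\Big\{\big[(1+\beta)k+\psi\,\hat\partial_xk\big]\Psi_\tau^2-y\beta^2\Big[\frac{u^2}{\zeta}\psi_x-\psi\,\hat\partial_x\frac{u^2}{\zeta}\Big]\Big\}\,dx\,d\tau\\
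&\quad=\iint\Big\{-2\dot w\,k\beta\psi\Psi_\tau+wQ\Big[\psi_x-\psi\,\hat\partial_x\ln\frac s\zeta\Big]\Big\}\,dx\,d\tau .
\end{aligned} \tag{B9}
$$

On the support of $w$, the coefficient of $\Psi_\tau^2$ is at least

$$
\frac1s\Big[\frac{u^2}{\zeta}\Big(1+\beta+\frac{2x\psi}{s}\Big)-Ca-\frac C\lambda\Big].
$$

Since $\Psi\ge0$, we have $2x\psi/s\ge-2x/(1+x)\ge-1$. Since also $\beta\ge\Lambda^{-1}$, the coefficient is nonnegative for large $\lambda$ and small $a$. Fix such a $\lambda$.

Next, $\int_0^1\psi_x\,dx=0$ implies

$$
-\int_0^1\beta^2\psi_x\,dx=\int_0^1(1+\beta)\psi_x^2\,dx\ge\|\psi_x\|^2 .
$$

The factors involving $u^2/\zeta$ change this by at most $Ca\|\psi_x\|$. The left side of Eq. (B9) is therefore at least

$$
\tfrac12\int wy\|\psi_x\|^2d\tau-Ca^2 .
$$

We now bound the right side. In the transition layers, $y\asymp a^2$ and $|k|\lesssim1/s$. Hardy's inequality gives

$$
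\int_0^1\frac{|\psi\Psi_\tau|}{s}\,dx\lesssim y^{-1/2}\mathcal D .
$$

The $\dot w$ term is thus $\lesssim a^{2\gamma-1}\mathcal M$.

For the $Q$ term, the core contributes $O(a^2)$, since $|Q|\lesssim a^2$. On the ends, we factor

$$
Q=\frac{(\zeta I-zs\beta)(\zeta I+zs\beta)}{\zeta s},
$$

which gives $|Q|\lesssim a\sqrt{\mathcal B}$. By Hardy's inequality and Eq. (B4), the $x$ integral of this term is bounded by a constant times

$$
ay^{-1/2}\mathcal D\le ay^{\gamma-1}\,|\nu|y^{-\gamma}\mathcal D .
$$

On the support of $w$ we have $ay^{\gamma-1}\lesssim a^{2\gamma-1}$. Combining these bounds,

$$
E\lesssim a^2+a^{2\gamma-1}\mathcal M . \tag{B10}
$$

Because $\gamma>1/2$, Eqs. (B8) and (B10) imply, for small $a$,

$$
\mathcal M\lesssim a^2 . \tag{B11}
$$

### 4. The power

Each end contains a layer $a^2\le y\le2a^2$, on which $\int|\nu|\,d\tau=\ln2$. By Eq. (B11), each layer contains a value of $\tau$ with $\mathcal D\lesssim a^{2+2\gamma}$. At that value,

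$$
\|\psi_x\|\lesssim a^\gamma,\qquad \|\zeta I\mp zs\beta\|\lesssim a^{1+\gamma}.
$$

Use $\zeta=1+O(a)$, $d\Psi=-\beta\,dx$ and the identity

$$
s\beta-S=-s\psi_x-\psi(2x-\psi).
$$

It follows that $I\mp zS$ has norm $\lesssim a^{1+\gamma}$ in $L^2(d\Psi)$.

At fixed $\Psi$, the function $z$ tends to $-\Omega$ at infinity. At the horizon it tends to

$$
z_{\rm H}=\frac{a-2r_{\rm H}\Omega}{\sigma_0(r_{\rm H})}.
$$

By Eqs. (B3) and (B4), its value in either layer differs from the corresponding limit by at most

$$
Ca\int y\,d\tau\le Ca\int\sqrt y\,|\nu|\,d\tau\lesssim a^2 ,
$$

where the integrals run from the layer to the horizon or to infinity. Hence

$$
\|I-z_{\rm H}S\|_{L^2(d\Psi)}+\|I-\Omega S\|_{L^2(d\Psi)}\lesssim a^{1+\gamma}.
$$

Now $z_{\rm H}-\Omega=(1+Z_{\rm H})(\Omega_0-\Omega)$ and $\Omega_0\asymp a$. Subtracting the two estimates proves Eq. (9).

Finally,

$$
\Omega I-\Omega_0^2S=\Omega(I-\Omega S)+(\Omega+\Omega_0)S(\Omega-\Omega_0),
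$$

and $\int_0^1S\,d\Psi=2/3$. Therefore

$$
\int_0^1\Omega I\,d\Psi=\tfrac23\Omega_0^2\big[1+O(a^\gamma)\big].
$$

The same estimate holds in the southern hemisphere, since $\Omega_0$ does not depend on the sign of $n$. Adding the hemispheres and restoring $\Phi$ and $M$ proves Eq. (8). ∎
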